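\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\tr{\operatorname{tr}}
\def\adj{\operatorname{adj}}

\begin{document}

\title{Strong Approximation for Diophantine Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\large\bf Abstract} {\small A Diophantine triple consists of positive integers $a,b,c$ for which $ab+1$, $ac+1$ and $bc+1$ are squares. We determine which residue classes modulo $q$ contain such a triple, for every $q$ free of small prime factors: the three numbers must be squares modulo $q$, and no prime factor of $q$ may divide two of them. For arbitrary moduli we prove a local--global principle, which reduces the question to odd prime moduli. It follows that Diophantine triples do not form a thin set.}

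The problem of strong approximation for an affine variety $V$ over $\Z$ is to decide which points of $V(\Z/q\Z)$ come from $V(\Z)$. Sometimes $V(\Z)$ is a finite union of orbits of a group of polynomial automorphisms, and the problem then concerns the orbits of that group modulo $q$. For linear groups with simply connected simple Zariski closure the answer is in \cite{MVW84}. For nonlinear groups the model case is Markoff's cubic surface, treated in \cite{BGS16}, \cite{MP18} and \cite{Che24}.

Our subject is the threefold $X\subset\mathbb A^6$, with coordinates $x=(a,b,c;r,s,t)$, defined by
\begin{equation}\label{X}
X:\qquad ab+1=r^2,\quad ac+1=s^2,\quad bc+1=t^2 .
\end{equation}
The set $\mathcal D$ of Diophantine triples consists of the points of $X(\Z)$ with $a,b,c>0$. The first few, up to order and the signs of $r,s,t$, are
$$
\{1,3,8\},\ \{2,4,12\},\ \{1,8,15\},\ \{3,5,16\},\ \ldots
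$$
and their long history is told in \cite{Duj24}. The extension formula of Arkin, Hoggatt and Straus \cite{AHS79} gives an automorphism of $X$,
\begin{equation}\label{T}
Tx=(a,b,d;\ r,\ rs+at,\ rt+bs),\qquad d=a+b+c+2abc+2rst .
\end{equation}
Let $\Gamma$ be the group generated by $T$, the changes of sign of $r$, $s$ and $t$, and the permutations of $a,b,c$ (which permute $r,s,t$ accordingly). By a classical descent, recalled in Lemma \ref{descent}, every integral point is in the $\Gamma$-orbit of
$$
e=(0,0,0;1,1,1)\qquad\text{or}\qquad e'=(1,0,0;1,1,1).
$$

The local solutions of \eqref{X} are well understood. They were counted over finite fields in \cite{DK21} and \cite{KN22}, and their measure over $\Z_p$ was computed in \cite{MR21}. To our knowledge it has remained open which of them come from integers. The closest result we know is that of Dujella and Saradha \cite{DS14}, who studied tuples lying in one arithmetic progression and found, for every $q$, triples with $a\equiv b\equiv c\equiv0\pmod q$. Counting by size does not help. Almost all Diophantine triples are of Euler's form $c=a+b+2r$ \cite{Duj08}, and these lie on a surface. They reach only $O(p^2)$ of the roughly $p^3$ points of $X(\F_p)$.

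There is one obstruction. Let $X^*\subset X$ be the open subscheme on which at most one of $r,s,t$ vanishes. By \eqref{T} its complement is $\Gamma$-invariant. As $e$ and $e'$ lie in $X^*(\Z)$, so does every integral point; in other words $r,s,t$ are pairwise coprime. Our main result is that away from finitely many primes nothing else is required.

\begin{theorem}\label{main}
There is an $N$ such that, if all prime factors of $q$ exceed $N$, the image of $\mathcal D$ in $X(\Z/q\Z)$ is $X^*(\Z/q\Z)$.
\end{theorem}

This comes from two statements. The first has no exceptional primes. It says that different primes impose independent conditions, that $2$ imposes none, and that powers of an odd prime impose no more than the prime itself. For odd $p$ let $\mathcal C(p)$ be the $\Gamma$-orbit of $e$ in $X^*(\F_p)$, and let $U_p$ be the set of points of $X(\Z_p)$ which reduce into $\mathcal C(p)$.

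\begin{theorem}\label{local}
The closure of $\mathcal D$ in $\prod_pX(\Z_p)$ is $X(\Z_2)\times\prod_{p>2}U_p$.
\end{theorem}

\begin{theorem}\label{transitive}
For all large $p$ the group $\Gamma$ is transitive on $X^*(\F_p)$, that is $\mathcal C(p)=X^*(\F_p)$.
\end{theorem}

\begin{remark}
The equality $\mathcal C(p)=X^*(\F_p)$ also holds for $p=3,5,7$, as we check at the end. We have not decided it for the finitely many primes with $7<p\le N$, and we give no numerical value for $N$. By Theorem \ref{local} these primes are all that is missing from a description of the image of $\mathcal D$ modulo every integer.
\end{remark}

Taking $a\equiv b\equiv c$ in Theorem \ref{main} settles the existence of triples in a progression, for the same moduli.

\begin{corollary}
Suppose that all prime factors of $q$ exceed $N$. The progression $h\bmod q$ contains a Diophantine triple if and only if $h^2+1$ is the square of a unit modulo $q$.
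\end{corollary}

The theorem also gives Hilbert's irreducibility theorem for Diophantine triples.

\begin{corollary}\label{thin}
$\mathcal D$ is not a thin subset of $X(\Q)$, in the sense of \cite{Ser92}.
\end{corollary}

Here is an outline of the proofs. The map $T$ fixes $a,b,r$ and rotates the conic $at^2-bs^2=a-b$. When $ab$ is $p$-adically small the rotation is nearly parabolic, and its orbits fill $p$-adic discs. This deals with prime powers; $p$-adic flows serve the same purpose on Markoff surfaces in \cite{Jan25}. A parabolic rotation modulo $p$ has order $p$, which no rotation modulo a smaller prime can have. This separates the primes, in the manner of \cite{BGS16} and \cite{MP18}. The resulting proof of Theorem \ref{local} is elementary.

For Theorem \ref{transitive} we map each level set of $d$ to a surface of Markoff type, and show that $\Gamma$ induces its Vieta involutions. We can then apply the following theorem of Chen, which proves a conjecture of McCullough and Wanderley \cite{MW13} for large primes. It rests on Kingsbury-Neuschotz's extension \cite{Kin26} of the method of Bourgain, Gamburd and Sarnak, and it is the one deep result that we use.

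\noindent
{\bf Theorem A} (\cite[Corollary 1.4]{Che26}). {\sl There is an $N_0$ with the following property. For every prime $p>N_0$ and every $\tau\in\F_p$ with $\tau\ne2$, the automorphism group of the free group of rank two acts transitively on the $GL_2(\F_p)$-conjugacy classes of pairs $(A,B)$ which generate $SL_2(\F_p)$ and satisfy $\tr ABA^{-1}B^{-1}=\tau$.}

Theorem A says nothing about points which come from proper subgroups of $SL_2(\F_p)$. The dihedral ones correspond to the obstruction above. To exclude a $\Gamma$-orbit made up of the others we lift to characteristic zero and use an inequality between real numbers, as is done for the small orbits in \cite{BGS16}.

We turn to the details, beginning with the powers of $T$. The coordinate ring of $X$ is free of rank $8$ over $\Z[a,b,c]$, so an identity on $X$ may be verified after multiplying it by $a$. Since $ab+1$, $ac+1$, $bc+1$ are distinct irreducible polynomials, $X_\Q$ is geometrically irreducible. The map $T$ acts on $(s,t)$ by the matrix $\left(\begin{smallmatrix}r&a\\ b&r\end{smallmatrix}\right)$, of determinant $1$. Its inverse is its conjugate by $t\mapsto-t$:
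\begin{equation}\label{inverse}
T^{-1}x=(a,b,d';\ r,\ rs-at,\ rt-bs),\qquad d'=a+b+c+2abc-2rst .
\end{equation}
Expanding with the help of \eqref{X} gives
\begin{equation}\label{product}
dd'=a^2+b^2+c^2-2ab-2ac-2bc-4 .
\end{equation}
For $m\ge1$ write $(r+w)^m=\alpha+\beta w$, where $w^2=ab$. Thus $\alpha^2-ab\beta^2=1$ and
\begin{equation}\label{binomial}
\alpha=\sum_k\binom m{2k}r^{m-2k}(ab)^k,\qquad
\beta=\sum_k\binom m{2k+1}r^{m-2k-1}(ab)^k .
\end{equation}
Then $T^mx=(a,b,c_m;r,s_m,t_m)$, with
\begin{equation}\label{power}
\begin{gathered}
s_m=\alpha s+\beta at,\qquad t_m=\alpha t+\beta bs,\\
c_m=c+\beta\big(2\alpha st+\beta(bs^2+at^2)\big).
\end{gathered}
\end{equation}
The first two formulas come from the $m$-th power of the matrix, and the third from $ac_m=s_m^2-1$.

\begin{lemma}\label{descent}
$X(\Z)=\Gamma e\cup\Gamma e'$.
\end{lemma}

\begin{proof}
In a given orbit choose $x$ with $|a|+|b|+|c|$ least and $|a|\le|b|\le|c|$. Then $|d|,|d'|\ge|c|$. Suppose that $b\ne0$. As $bc+1$ is a square, either $bc=-1$, or $bc>0$ and $|c|\ge2$.

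In the first case $1+a$ and $1-a$ are squares, so $a=0$. Also $t=0$, and hence $d=0$, a contradiction. In the second case $ac\ge0$, because $ac+1\ge0$. Negating $a,b,c$ only negates the pair $\{d,d'\}$, so we may assume that $0\le a\le b\le c$, and also that $rst\ge0$. Then $d>c$, while $dd'<c^2$ by \eqref{product}. So $d'<c$. But $bd'+1$ is a square, so $d'\ge-1$ and $|d'|<c$, again a contradiction.

Therefore $a=b=0$. After changing signs we have $r=s=t=1$, and $T$ acts by $c\mapsto c+2$. This brings $c$ to $0$ or $1$.
\end{proof}

The next lemma allows us to ignore positivity.

\begin{lemma}\label{positive}
For every $q$, the sets $\mathcal D$ and $X(\Z)$ have the same image in $X(\Z/q\Z)$.
\end{lemma}

\begin{proof}
Let $x\in X(\Z)$. Write $x=\gamma x_0$, where $\gamma\in\Gamma$ and $x_0=(j,0,0;1,1,1)$ with $j=0$ or $1$. For positive integers $k,l$ put
$$
a=j+ql,\qquad b=qk(2+aqk),\qquad y=(a,b,0;\ 1+aqk,\ 1,\ 1).
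$$
Then $y\in X(\Z)$ and $y\equiv x_0\pmod q$. If $m$ is a positive multiple of the order of $T$ on $X(\Z/q\Z)$, the point $z=T^my$ lies in $\mathcal D$ and is congruent to $x_0$. Infinitely many $a$ occur among these points, for each of them infinitely many $b$, and for each pair infinitely many $c$. As $X_\Q$ is irreducible and finite over $\mathbb A^3$, the points $z$ are Zariski dense in it.

Write $\gamma$ as a product of copies of $T$, sign changes and permutations, and apply the factors to $z$ one at a time. By density we can choose $z$ so that $abc\neq0$ at every stage. At a point of $\mathcal D$ we have $\max(a,b)\ge2$ and $ad+1,\,bd+1\ge0$, so $d\ge0$. Hence every stage lies in $\mathcal D$. In particular $\gamma z\in\mathcal D$, and $\gamma z\equiv x\pmod q$.
\end{proof}

Let $G$ be the closure of the image of $\Gamma$ in $\prod_q\operatorname{Sym}X(\Z/q\Z)$. It is a profinite group. It acts continuously on each $X(\Z_p)$, and diagonally on their product, and in both cases its orbits are the closures of the $\Gamma$-orbits. We first find these at a single prime.

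\begin{lemma}\label{padic}
For odd $p$ we have $Ge=Ge'=U_p$ in $X(\Z_p)$. For $p=2$ we have $Ge\cup Ge'=X(\Z_2)$.
\end{lemma}

\begin{proof}
Write $|\cdot|$ for the $p$-adic absolute value. A point of $X(\Z_p)$ is determined by $(a,b,c)$ up to sign changes, so we need only follow these three coordinates.

Suppose that $p^2\mid ab$. Then $r$ and $\alpha$ are units. The term $k=0$ of $\beta$ in \eqref{binomial} has absolute value $|m|$. The others are smaller, since $\binom m{2k+1}=\frac m{2k+1}\binom{m-1}{2k}$ and $p^{2k}>2k+1$ for $k\geq 1$. Therefore
\begin{equation}\label{beta}
|\beta|=|m| .
\end{equation}

Put $p^*=p$ for odd $p$ and $2^*=4$, and suppose that $p^*$ divides both $a$ and $b$. Then $s$ and $t$ are units. Applying \eqref{power} and \eqref{beta} to $T^nx$, we get $|c_{n+m}-c_n|=|2m|$. So for each $k$ the numbers $c_n$ with $1\le n\le p^k$ represent all classes of $c+2\Z_p$ modulo $2p^k$. As $Gx$ is compact, we conclude:

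\noindent
$(*)$ {\sl If two of $a,b,c$ are divisible by $p^*$, then within the $G$-orbit the third can be changed by any element of $2\Z_p$, the other two being kept fixed.}

Let $p$ be odd. By $(*)$ we have $e'\in Ge$. Three applications of $(*)$ show that $Ge$ contains every point congruent to $e$ modulo $p$. The elements of $\Gamma$ permute the fibres of $X(\Z_p)\to X(\F_p)$, so $Ge=U_p$.

Now let $p=2$ and $x\in X(\Z_2)$. An odd square is $1$ modulo $8$ and an even square is $0$ modulo $4$. So each of $ab$, $ac$, $bc$ is either divisible by $8$ or congruent to $-1$ modulo $4$. If $a,b,c$ are all even, it follows that two of them are divisible by $4$, and three applications of $(*)$ lead to $e$. They cannot all be odd, since then $(abc)^2\equiv-1\pmod4$.

In the remaining case we may assume that $a$ is odd, $b$ is even and $r\equiv1\pmod4$. Then $8\mid ab$, and $t$ is odd all along the orbit of $T$. Also $\alpha\equiv1\pmod4$, so $\alpha^2-1=ab\beta^2$ gives $|\alpha-1|<|\beta|$. By \eqref{power} and \eqref{beta},
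$$
|s_{n+m}-s_n|=|(\alpha-1)s_n+\beta at_n|=|m| .
$$
Hence $s$ can be moved to $1$ with $a$ and $b$ fixed, which makes $c=0$. We interchange $b$ and $c$ and repeat this, to make $b=c=0$. Finally $(*)$ moves $a$ to $1$, so $x\in Ge'$.
\end{proof}

To separate the primes, let $T_p\in G$ be the $p$-part of $T$. This is the limit of $T^m$ as $m$ runs through positive integers tending to $1$ in $\Z_p$ and to $0$ in $\Z_\ell$ for every prime $\ell\ne p$. Let $K_p$ be the smallest closed normal subgroup of $G$ containing $T_p$.

\begin{lemma}\label{separate}
Let $p$ be odd. Then $K_p$ acts trivially on $X(\Z_\ell)$ for every prime $\ell<p$, and transitively on $U_p$.
\end{lemma}

\begin{proof}
Let $x\in X(\Z/\ell^k\Z)$. By \eqref{power}, its period under $T$ divides the order of the unit $r+w$ in the ring $(\Z/\ell^k\Z)[w]/(w^2-ab)$. The number of units of this ring is a power of $\ell$ times one of $\ell^2-1$, $(\ell-1)^2$, $\ell-1$. For $\ell=2$ only the last occurs, because $w^2-ab$ is a square modulo $2$. So the period has no prime factor greater than $\ell$. It follows that for $\ell<p$ the element $T_p$ acts trivially on $X(\Z_\ell)$, and so does $K_p$.

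Let $\Omega=K_pe\subset X(\Z_p)$. This set is compact, so its stabilizer $H$ in $G$ is closed. Since $K_p$ is normal, $G$ permutes the $K_p$-orbits. Therefore any element of $G$ which sends one point of $\Omega$ into $\Omega$ belongs to $H$.

The permutations of $a,b,c$ fix $e$, so they lie in $H$. We have $T^me=(0,0,2m;1,1,1)$, so $Te=T_pe$ in $X(\Z_p)$, and $T\in H$. Letting $2m$ tend to $-1$ in $\Z_p$ and permuting the coordinates, we find that $(0,-1,0;1,1,1)\in\Omega$. Its image under $T$ is $(0,-1,1;1,1,0)$, which is fixed by $t\mapsto-t$. So this sign change lies in $H$, and so do the other two, being its conjugates by permutations. Thus $H=G$, and $\Omega=Ge=U_p$ by Lemma \ref{padic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemmas \ref{descent} and \ref{positive}, the closure of $\mathcal D$ is the union $Y$ of the $G$-orbits of $e$ and $e'$ in $\prod_pX(\Z_p)$. By Lemma \ref{padic} it is contained in $X(\Z_2)\times\prod_{p>2}U_p$. Conversely, let $(x_p)$ belong to this product. Lemma \ref{padic} gives a point of $Y$ whose component at $2$ is $x_2$. For $p=3,5,7,\ldots$ in turn, Lemma \ref{separate} provides an element of $K_p$ which moves the component at $p$ to $x_p$ and leaves the earlier components unchanged. The resulting points of $Y$ converge to $(x_p)$, and $Y$ is closed.
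\end{proof}

We come now to the orbits modulo an odd prime $p$. Observe first that
\begin{equation}\label{zero}
\mathcal C(p)\ \text{ contains every point of $X(\F_p)$ with }abc=0 .
\end{equation}
Indeed, let $a=0$ and choose the signs so that $r=s=1$. If $b\ne0$, then $T$ acts by $t\mapsto t+b$, and a power of it gives $t=1$ and $c=0$. So we may assume that two of $a,b,c$ vanish, and the third is brought to $0$ in steps of $2$.

The link with Markoff surfaces is made by the functions
$$
u_1=rs+at,\qquad u_2=rt+bs,\qquad u_3=st+cr .
$$
On $X$ the matrix
$$
M=\begin{pmatrix}a&-r&-s\\-r&b&-t\\-s&-t&c\end{pmatrix}
\quad\text{has}\quad
\det M=-d,\qquad
\adj M=\begin{pmatrix}-1&u_3&u_2\\u_3&-1&u_1\\u_2&u_1&-1\end{pmatrix}.
$$
The identities $\det(\adj M)=(\det M)^2$ and $\adj(\adj M)=(\det M)M$ give
\begin{equation}\label{markoff}
u_1^2+u_2^2+u_3^2+2u_1u_2u_3=1+d^2,
\end{equation}
\begin{equation}\label{back}
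u_1^2=ad+1,\quad u_2^2=bd+1,\quad u_3^2=cd+1,\quad u_3+u_1u_2=dr .
\end{equation}
Put $z_i=-2u_i$ and $z(x)=(z_1,z_2,z_3)$. Then \eqref{markoff} becomes
\begin{equation}\label{fricke}
z_1^2+z_2^2+z_3^2-z_1z_2z_3-2=2+4d^2 .
\end{equation}
If $A,B\in SL_2$ have trace triple $(\tr A,\tr B,\tr AB)=(z_1,z_2,z_3)$, then by Fricke's identity the left side of \eqref{fricke} is $\tr ABA^{-1}B^{-1}$.

\begin{lemma}\label{vieta}
The permutations of $z_1,z_2,z_3$ and the involution $z_3\mapsto z_1z_2-z_3$ are induced by elements of $\Gamma$ which preserve $d$.
\end{lemma}

\begin{proof}
A permutation of $a,b,c$ preserves $d$ and permutes $u_1,u_2,u_3$ in the same way. Next write $T^2x=(a,b,c_2;r,s_2,t_2)$, and define $\iota\in\Gamma$ by $\iota x=(a,b,c_2;-r,-s_2,-t_2)$. By \eqref{T} and \eqref{inverse}, the equation $Tx=T^{-1}(T^2x)$ says that
$$
d=a+b+c_2+2abc_2-2rs_2t_2,\qquad u_1=rs_2-at_2,\qquad u_2=rt_2-bs_2 .
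$$
The right sides are the values of $d,u_1,u_2$ at $\iota x$, so $\iota$ preserves these three functions. It negates $r$. By the last identity in \eqref{back} it therefore replaces $u_3$ by $-dr-u_1u_2=-u_3-2u_1u_2$. That is, it replaces $z_3$ by $z_1z_2-z_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transitive}]
Let $p>\max(N_0,5)$, and suppose that $\mathcal O\subset X^*(\F_p)$ is a $\Gamma$-orbit other than $\mathcal C(p)$. We show that $p$ is bounded. By \eqref{zero}, applied to $x$ and to $Tx$, we have $abcd\ne0$ at every $x\in\mathcal O$.

Fix $x\in\mathcal O$. Every element of $\F_p^3$ is the trace triple of a pair in $SL_2(\F_p)$ \cite[Theorem 1]{Mac69}. Choose a pair $(A,B)$ with trace triple $z(x)$. By \eqref{fricke} its commutator has trace $\tau=2+4d^2\ne2$.

We claim that $A$ and $B$ do not generate $SL_2(\F_p)$. The matrices
$$
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\2d&1\end{pmatrix}
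$$
do generate it. Their trace triple is $(2,2,2+2d)$, and their commutator also has trace $\tau$. The automorphism group of the free group of rank two is generated by the moves which take $(A,B)$ to $(B,A)$, $(A^{-1},AB)$ and $(A^{-1},B)$. On trace triples the first two act by transpositions and the third by $z_3\mapsto z_1z_2-z_3$. So if the claim were false, Theorem A and Lemma \ref{vieta} would give a point of $\mathcal O$ with $z_1=2$. At that point $ad=0$ by \eqref{back}, which is impossible.

Thus $A$ and $B$ generate a proper subgroup. It is absolutely irreducible, since $\tau\ne2$. By Dickson's classification \cite{Dic01}, its image in $PSL_2(\F_p)$ is a noncyclic dihedral group, or one of $A_4$, $S_4$, $A_5$. In the dihedral case at least two of $A$, $B$, $AB$ map to involutions, and so have trace $0$. After a permutation this means that $u_1=u_2=0$. But $u_1,u_2$ are the last two coordinates of $Tx$, so $Tx\notin X^*(\F_p)$, a contradiction.

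In the other cases $A$, $B$ and $AB$ have order at most $5$ in $PSL_2(\F_p)$. Their traces are not $\pm2$, by \eqref{back}. Consider the set of real numbers
$$
\Sigma=\Big\{0,\ \pm1,\ \pm\sqrt2,\ \frac{\pm1\pm\sqrt5}2\Big\}\subset\Lambda=\Z\Big[\sqrt2,\frac{1+\sqrt5}2\Big],
$$
and fix a ring homomorphism $\pi:\Lambda\to\overline{\F}_p$. We have shown that $2u_1,2u_2,2u_3\in\pi(\Sigma)$ at every point of $\mathcal O$. The coordinates $s,t$ of $x$ are the values of $u_1,u_2$ at $T^{-1}x$, and $\mathcal O$ is stable under permutations. Hence $2r,2s,2t\in\pi(\Sigma)$ at every point of $\mathcal O$ as well.

Choose $x\in\mathcal O$ with $t\ne0$, as we may since $\mathcal O\subset X^*(\F_p)$. On $X$ we have
\begin{equation}\label{relation}
(t^2-1)(u_1-rs)^2=t^2(r^2-1)(s^2-1),
\end{equation}
both sides being $a^2bct^2$. Take $R,S,L,W\in\Sigma$ which $\pi$ maps to $2r,2s,2t,2u_1$, and put
$$
\theta=(4-L^2)(2W-RS)^2+L^2(4-R^2)(4-S^2)\in\Lambda .
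$$
By \eqref{relation} we have $\pi(\theta)=0$, so $p$ divides the norm of $\theta$. On the other hand $L\ne0$ and $\Sigma\subset(-2,2)$, so $\theta>0$ and its norm is not zero. There are only finitely many possibilities for $\theta$, independently of $p$. Hence $p$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N\ge2$ such that Theorem \ref{transitive} holds for $p>N$. We saw that the image of $\mathcal D$ lies in $X^*(\Z/q\Z)$. For the converse, note that $X^*$ is smooth over $\Z[1/2]$. Indeed, a linear relation among the differentials of the three equations \eqref{X} can involve only those equations whose right side vanishes. There is at most one such equation, say $ab+1=r^2$ with $r=0$, and its differential is not zero because $ab=-1$. By Hensel's lemma a point of $X^*(\Z/q\Z)$ therefore lifts to $X^*(\Z_p)$ for each $p\mid q$. These lifts lie in $U_p$ by Theorem \ref{transitive}, and by Theorem \ref{local} one point of $\mathcal D$ approximates them all.
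\end{proof}

\begin{proof}[Proof of Corollary \ref{thin}]
This is the standard argument of \cite[\S3.5]{Ser92}. A thin set is contained in the union of a proper closed subvariety $Z$ and of finitely many sets $f_i(W_i(\Q))$. Here $W_i$ is geometrically irreducible, $f_i:W_i\to X_\Q$ is generically finite of degree at least $2$, and we may assume that there is at least one $f_i$. For suitable $n$, choose a dense open $V\subset X^*$ over $\Z[1/n]$ which avoids $Z$ and over which the $f_i$ extend to finite morphisms. By \cite[Theorem 3.6.2]{Ser92}, for each $i$ there are infinitely many $p$ such that $f_i(W_i(\F_p))$ omits a point of $V(\F_p)$. Take distinct such primes $p_i>\max(N,n)$, and an omitted point for each. By Theorem \ref{main} some $x\in\mathcal D$ reduces to all of these points. Then $x\notin Z$. A rational preimage of $x$ under $f_i$ would be $p_i$-integral, by finiteness, and its reduction would map to the omitted point. So $x$ lies outside the thin set.
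\end{proof}

Finally we check the three smallest odd primes. Modulo $3$ no point of $X^*$ has $abc\ne0$. Modulo $5$ such a point has $(a,b,c)=\pm(1,3,3)$, up to order. Modulo $7$ it has $(a,b,c)=\pm(1,1,1)$, $\pm(1,1,3)$ or $\pm(2,3,5)$, up to order. In each case $dd'=0$ by \eqref{product}, so the point lies in $\mathcal C(p)$ by \eqref{zero}. Theorem \ref{main} therefore remains true when $q$ is also allowed the prime factors $3$, $5$ and $7$.

\end{document}
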